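\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tR}{\tilde{\mathbb{R}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}

\title[The $10/8+4$-inequality for AR homology spheres]{A short proof of the $10/8+4$-inequality for spin $4$-manifolds bounded by AR homology spheres}
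\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakamada extended the $10/8+4$-inequality of Hopkins--Lin--Shi--Xu to spin $4$-manifolds whose boundary is an almost-rational (AR) plumbed homology sphere. His proof rests on the Dai--Sasahira--Stoffregen computation of the $\Pin(2)$-equivariant Seiberg--Witten Floer spectrum of the boundary. We prove the same inequalities without computing any Floer spectrum. When $\delta=-\bar\mu$, the required map to a representation sphere exists for degree reasons. The remaining case reduces to this one by attaching a single $2$-handle. The argument also covers connected sums, and it gives an inequality for every negative definite plumbing tree.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth spin $4$-manifold $X$ with intersection form
\begin{equation}\label{eq:form}
p(-E_8)\oplus q\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),\qquad p\ge 0,\quad q>0.
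\end{equation}
For closed $X$, the number $p$ is even, and Furuta \cite{Fur01} proved that $q\ge p+1$ by studying a $\Pin(2)$-equivariant stable map $S^{\frac p2\HH}\to S^{q\tR}$ that comes from the Seiberg--Witten equations. Hopkins--Lin--Shi--Xu \cite{HLSX22} determined exactly when such a map exists. For $p\ge4$ their answer is $q\ge p+c(p)$, where for an even integer $t$ we put
\[
c(t)=
\left\{
\begin{array}{l@{\quad}ll}
2&\text{if } t\equiv 2,4,10,12&\pmod{16}\\
3&\text{if } t\equiv 6,8,14&\pmod{16}\\
4&\text{if } t\equiv 0&\pmod{16}.
\end{array}
\right.
\]

Versions of Furuta's inequality for manifolds with boundary are due to Manolescu \cite{Man14} and Lin \cite{Lin15}. They involve the Seiberg--Witten Floer spectrum $\SWF(Y)$ of the boundary $Y$. Dai--Sasahira--Stoffregen \cite{DSS26} computed this spectrum when $Y$ is an \emph{AR homology sphere}, that is, the boundary of a plumbing along an almost-rational graph (see Section~\ref{subsec:plumbing}). From their computation, Hakamada deduced a relative form of the theorem of Hopkins--Lin--Shi--Xu. Below, $\bar\mu$ is the Neumann--Siebenmann invariant and $\delta$ is the Fr{\o}yshov invariant.

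\begin{theorem}[{\cite[Theorem 1.1]{Hak26}}]\label{thm:main}
Let $Y$ be an AR homology sphere with $H_1(Y;\Z)=0$, and let $X$ be a smooth, compact, spin $4$-manifold with boundary $Y$ and intersection form \eqref{eq:form}. Assume that the even integer $t=p+\bar\mu(Y)$ is at least $4$.
\begin{enumerate}[label=(\roman*)]
\item If $-\bar\mu(Y)=\delta(Y)$, then $q\ge t+c(t)$.
\item If $-\bar\mu(Y)<\delta(Y)$, then $q\ge t+c(t)-1$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The same proof yields Hakamada's extension to connected sums and rational homology spheres. By a \emph{spin filling} of $(Y,\s)$ we mean a smooth, compact, connected, spin $4$-manifold $X$ with spin boundary $(Y,\s)$. For plumbed $Y$ we write
\[
t(X)=\bar\mu(Y,\s)-\tfrac18\sigma(X).
\]
This is an even integer, because $\bar\mu$ lifts the Rokhlin invariant.

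\begin{theorem}[{\cite[Theorem 1.2 and Remark 1.7]{Hak26}}]\label{thm:sum}
Let $(Y,\s)$ be a connected sum of spin AR homology spheres $(Y_i,\s_i)$, exactly $m$ of which satisfy $-\bar\mu(Y_i,\s_i)<\delta(Y_i,\s_i)$. If $X$ is a spin filling of $(Y,\s)$ with $b^+(X)>0$ and $t=t(X)\ge4$, then
\begin{equation}\label{eq:main}
b^+(X)\ge t+c(t)-m.
\end{equation}
\end{theorem}

Since we do not need to know the Floer spectrum of $Y$, we can also go beyond AR graphs.

\begin{theorem}\label{thm:general}
Let $Y$ be the boundary of a negative definite plumbing tree that can be made rational by lowering the weights of $m$ vertices, and let $\s$ be a spin structure on $Y$. Then \eqref{eq:main} holds for every spin filling $X$ of $(Y,\s)$ with $b^+(X)>0$ and $t=t(X)\ge4$.
\end{theorem}

We keep the outer step of \cite{Hak26}. One composes the relative Bauer--Furuta invariant with a map from $\SWF(Y)$ to a representation sphere, called a \emph{spectrum cap} there, and then applies \cite{HLSX22}. (For $Y=S^3$, Theorem~\ref{thm:main} is the $10/8+4$-inequality itself.) The work lies in finding the cap. In \cite{Hak26} it is obtained from the $\Pin(2)$-equivariant equivalence between $\SWF(Y)$ and the lattice spectrum \cite{DSS26}, the monotone subroots of \cite{DM19}, a theorem that lifts maps of symmetric graded roots to maps of spectra \cite{DSS26}, and the identity $\beta=-\bar\mu$. We replace all of these by two observations.
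\begin{enumerate}[label=(\arabic*)]
\item A cap exists as soon as the \emph{ordinary} cohomology of $\SWF(Y)$ vanishes above the dimension of the target sphere, because all obstruction groups are then zero (Lemma~\ref{lem:cap}). By N\'emethi's computation of Heegaard Floer homology \cite{Nem05}, this cohomology vanishes above degree $2\delta(Y)$. This proves (i).
\item One spin $2$-handle turns $Y$ into a connected sum of boundaries of rational graphs. It raises $b^+(X)$ by one and preserves $t(X)$ (Lemma~\ref{lem:handle}). Rational graphs satisfy $-\bar\mu=\delta$, so (ii) follows from the proof of (i).
\end{enumerate}

The equality $-\bar\mu=\delta$ for rational graphs is a theorem of Stipsicz \cite{Sti08}, of which we include a short proof. The case $N=2$ of the cobordism in Lemma~\ref{lem:handle} appears in \cite[Section 5]{Sti08}, where it serves in an induction among rational graphs. Our use of it is close in spirit to the spin orbifold caps of Fukumoto--Furuta \cite{FF00}, Lin \cite{Lin15} and Ue \cite{Ue22, Ue26}, with links of rational singularities in place of spherical space forms. The computation of the $\kappa o$-invariants in \cite{Hak26} is a separate result, which we do not treat.

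\section{Floer Spectra and Spectrum Caps}

\subsection{The Floer spectrum and the relative Bauer--Furuta invariant}

We first collect the general facts that we need. Let $G=\Pin(2)$, with its sign representation $\tR$ and its quaternionic representation $\HH$. Coefficients are in $\Z$ unless indicated otherwise.

A finite pointed $G$-CW complex $Z$ is \emph{of type SWF at level $l$} if $Z^{S^1}$ is $G$-homotopy equivalent to $S^{l\tR}$ and $G$ acts freely on $Z\setminus Z^{S^1}$. The Floer spectrum of a spin rational homology sphere is a formal desuspension
\[
\SWF(Y,\s)=\Sigma^{-l\tR}\Sigma^{-h\HH}Z,
\]
where $Z$ is of type SWF at level $l$ and $h\in\Q$ \cite{Man03, Man16}. Thus $\tH^n(\SWF(Y,\s))=\tH^{n+l+4h}(Z)$. We are free to suspend $Z$ by $\tR$ or by $\HH$, provided that we add one to $l$ or to $h$, respectively.

\begin{theorem}[{\cite{Man03, Kha15, Man16}}]\label{thm:BF}
Let $X$ be a spin filling of a spin rational homology sphere $(Y,\s)$, with $b_1(X)=0$. Then $h-\frac1{16}\sigma(X)$ is an integer, and for sufficiently suspended $Z$ there is a pointed $G$-map
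\[
\Phi_X\colon S^{(l-b^+(X))\tR\,\oplus\,(h-\frac{1}{16}\sigma(X))\HH}\longrightarrow Z
\]
that is a homotopy equivalence on $G$-fixed point sets.
\end{theorem}

We also use the standard comparison with Heegaard Floer homology. It is proved in \cite[Section 1.2]{LM18} and \cite{KLT20}, and the absolute gradings are matched in \cite{CG13, HR17, Ram18}. The second isomorphism below is the duality for orientation reversal \cite{OS04, OS06}.

\begin{theorem}\label{thm:comparison}
For every spin rational homology sphere $(Y,\s)$ and every $n\in\Q$,
\[
\tH^n(\SWF(Y,\s))\cong\HFhat{}^{n}(Y,\s)\cong\HFhat_{-n}(-Y,\s).
\]
Moreover, $2\delta(Y,\s)$ equals the correction term $d(Y,\s)$.
\end{theorem}

\subsection{Existence of spectrum caps}

The next lemma has an equivariant conclusion, although its cohomological hypothesis ignores the group action.

\begin{lemma}\label{lem:cap}
Let $Z$ be of type SWF at level $l$, and let $V=l\tR\oplus k\HH$ with $k\ge1$. Suppose that $\tH^n(Z)=0$ for all $n>\dim V$. Then there is a pointed $G$-map $Z\to S^V$ that is a $G$-homotopy equivalence on $S^1$-fixed point sets.
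\end{lemma}

\begin{proof}
Put $F=Z^{S^1}$ and $D=\dim V$. We must extend the $G$-map $F\simeq S^{l\tR}\subset S^V$ over the free cells of $Z$. Let $C_*$ be the cellular chain complex of $(Z/S^1,F)$. It is a bounded complex of finitely generated free modules over $\Lambda=\Z[G/S^1]=\Z[\Z/2]$. By equivariant obstruction theory \cite[Section II.3]{tD87}, the obstructions lie in the groups
\[
H^{n+1}\bigl(\Hom_\Lambda(C_*,\pi_n(S^V))\bigr).
\]
As $\pi_n(S^V)=0$ for $n<D$, it suffices to show that $\Hom_\Lambda(C_*,A)$ is exact in degrees greater than $D$ for every $\Lambda$-module $A$.

First take $A=\Lambda$. The complex $C^*=\Hom_\Lambda(C_*,\Lambda)\cong\Hom_\Z(C_*,\Z)$ computes $H^*(Z/S^1,F)$. Since $S^1$ acts freely outside $F$, we have the Gysin sequence
\[
H^{n+1}(Z,F)\longrightarrow H^n(Z/S^1,F)\longrightarrow H^{n+2}(Z/S^1,F).
\]
For $n>D$ the first group is zero, because $\tH^n(F)=0=\tH^{n+1}(Z)$. Hence $H^n(C^*)$ injects into $H^{n+2i}(C^*)$ for all $i\ge0$. The latter group is zero for large $i$, so $C^*$ is exact in degrees greater than $D$.

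Since $C^*$ is bounded and consists of free modules, descending induction from its top degree shows that it is split exact in degrees greater than $D$. Therefore $\Hom_\Lambda(C_*,A)\cong C^*\otimes_\Lambda A$ is exact in these degrees for every $A$.
\end{proof}

\section{AR Homology Spheres and Rational Graphs}

\subsection{Plumbings and their Floer homology}\label{subsec:plumbing}

Let $\Gamma$ be a negative definite weighted forest with $s$ vertices. Let $P_\Gamma$ be the boundary connected sum of the plumbings of disk bundles over spheres given by its components, and put $Y_\Gamma=\partial P_\Gamma$. The vertices form a basis of $L=H_2(P_\Gamma)$. Here $v\cdot v$ is the weight of $v$, and distinct vertices have product $1$ if they are adjacent and $0$ otherwise.

A \emph{Wu class} is a vector $w=\sum w_vv$ with all $w_v\in\{0,1\}$ such that $w\cdot v\equiv v\cdot v\pmod 2$ for every vertex $v$. The spheres with $w_v=1$ are disjoint, and their complement carries a spin structure that extends over none of them. Restricting it to the boundary gives a bijection from Wu classes $w$ to spin structures $\s$ on $Y_\Gamma$. The number
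\begin{equation}\label{eq:mubar}
\bar\mu(Y_\Gamma,\s)=-\tfrac18(w^2+s)
\end{equation}
depends only on $(Y_\Gamma,\s)$, and it is visibly additive over the components of $\Gamma$. See \cite{Neu80} or \cite[Section 2]{Sti08} for these facts.

A negative definite tree is \emph{rational} if it is a resolution graph of a rational surface singularity \cite{Art66}. The chain $A_n$ of $n$ vertices of weight $-2$ is rational, and lowering weights preserves rationality \cite[Section 6.2]{Nem05}. A negative definite tree is \emph{almost-rational} (AR) if it can be made rational by lowering the weight of one vertex. In particular, rational trees are AR.

\begin{theorem}[{N\'emethi \cite[Theorems 4.8, 6.3 and 8.3]{Nem05}}]\label{thm:Nemethi}
Let $\Gamma$ be an AR tree, let $\s$ be the spin structure with Wu class $w$, and put $d=d(Y_\Gamma,\s)$.
\begin{enumerate}[label=(\arabic*)]
\item We have $d=\max\{\frac14(x^2+s) : x\in w+2L\}$, and $\HF^+_n(-Y_\Gamma,\s)=0$ for $n<-d$.
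\item Let $M\subset w+2L$ be the set on which this maximum is attained. If $\Gamma$ is rational, then any two elements of $M$ are joined by a sequence in $M$ whose steps have the form $x\mapsto x\pm2v$ with $v$ a vertex.
\end{enumerate}
\end{theorem}

In the language of \cite{Nem05}, part (2) says that the graded root has only one vertex in its lowest grading; for a rational graph it has no branches at all. Part (1) and \eqref{eq:mubar} show that $-\bar\mu\le\delta$ for every spin AR homology sphere. Part (1) also gives the only property of their Floer spectra that we use.

\begin{lemma}\label{lem:vanishing}
If $(Y,\s)$ is a connected sum of spin AR homology spheres $(Y_i,\s_i)$, then $\tH^n(\SWF(Y,\s))=0$ for all $n>2\sum_i\delta(Y_i,\s_i)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Nemethi}(1) and the exact sequence $\HF^+_{n-1}\to\HFhat_n\to\HF^+_n$, the group $\HFhat(-Y_i,\s_i)$ vanishes in degrees below $-d(Y_i,\s_i)$. By the graded K\"unneth formula \cite{OS03, OS04}, the group $\HFhat(-Y,\s)$ then vanishes in degrees below $-\sum_id(Y_i,\s_i)$. Now apply Theorem~\ref{thm:comparison}.
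\end{proof}

\begin{remark}
Theorem~\ref{thm:comparison} is deep, but it serves only to transfer N\'emethi's result to Seiberg--Witten theory. In \cite{DSS26} this transfer is made by repeating N\'emethi's argument in that theory, and Lemma~\ref{lem:vanishing} can also be read off from \cite[Theorems 1.1 and 3.19]{DSS26} after forgetting the group action. Neither route uses the $\Pin(2)$-equivariant computation \cite[Theorem 1.2]{DSS26}.
\end{remark}

\subsection{Reduction to rational graphs}

We first prove Stipsicz's theorem. The argument combines the symmetry $x\mapsto-x$, which is also used to study $\bar\mu$ in \cite{Dai18}, with the classical device of taking coordinatewise minima of cycles (cf.\ \cite{Art66}).

\begin{lemma}[{\cite{Sti08}}]\label{lem:rational}
If $\Gamma$ is rational, then $-\bar\mu(Y_\Gamma,\s)=\delta(Y_\Gamma,\s)$ for every spin structure $\s$.
\end{lemma}

\begin{proof}
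By \eqref{eq:mubar} and Theorem~\ref{thm:Nemethi}(1), we must show that $w\in M$. For $x,y\in w+2L$, let $|x|$, $x\wedge y$ and $x\vee y$ denote the coordinatewise absolute value, minimum and maximum. They lie in $w+2L$ again. Since distinct vertices have nonnegative product, we have $|x|^2\ge x^2$ and
\[
(x\wedge y)^2+(x\vee y)^2-x^2-y^2=2\,(x-x\wedge y)\cdot(y-x\wedge y)\ge0;
\]
indeed, the two factors on the right have nonnegative coordinates and disjoint supports. Hence $M$ is closed under $x\mapsto|x|$ and under $\wedge$.

Choose $x\in M$. Then $-x\in M$, and Theorem~\ref{thm:Nemethi}(2) gives a sequence $x=x_0,x_1,\dots,x_r=-x$ in $M$. Along it, the coefficient of a vertex $v$ has the parity of $w_v$ and moves to its own negative in steps of size at most $2$. Its smallest absolute value is therefore $w_v$. Thus $w=|x_0|\wedge\dots\wedge|x_r|\in M$.
\end{proof}

Next we show that the weight of a vertex can be lowered as far as we like at the cost of a single $2$-handle.

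\begin{lemma}\label{lem:handle}
Let $v$ be a vertex of a negative definite forest $\Gamma$, and let $N\ge2$ be even. Let $\Gamma'$ be obtained from $\Gamma$ by lowering the weight of $v$ by $N$ and adding a new component $A_{N-1}$. For every spin filling $X$ of $(Y_\Gamma,\s)$, there are a spin structure $\s'$ on $Y_{\Gamma'}$ and a spin filling $X'$ of $(Y_{\Gamma'},\s')$ such that
\[
b^+(X')=b^+(X)+1\qquad\text{and}\qquad t(X')=t(X).
\]
\end{lemma}

\begin{proof}
Let $e$ be the weight of $v$ in $\Gamma$. Form a graph $\tilde\Gamma$ from $\Gamma'$ by joining $v$ to one end of $A_{N-1}$ through a new vertex $u_N$ of weight $-1$:
\begin{center}
\begin{tikzpicture}[thick]
\draw (-0.9,0.35) -- (0,0) -- (-0.9,-0.35);
\draw (0,0) -- (4.1,0);
\node at (4.6,0) {$\cdots$};
\draw (5.1,0) -- (7.5,0);
\foreach \x in {0,1.7,3.4,5.8,7.5} {\fill (\x,0) circle (2.2pt);}
\node[above=4pt] at (0.1,0) {$e-N$};
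\node[above=4pt] at (1.7,0) {$-1$};
\node[above=4pt] at (3.4,0) {$-2$};
\node[above=4pt] at (5.8,0) {$-2$};
\node[above=4pt] at (7.5,0) {$-2$};
\node[below=4pt] at (0,0) {$v$};
\node[below=4pt] at (1.7,0) {$u_N$};
\node[below=4pt] at (3.4,0) {$u_{N-1}$};
\node[below=4pt] at (5.8,0) {$u_2$};
\node[below=4pt] at (7.5,0) {$u_1$};
\end{tikzpicture}
\end{center}
Blowing down $u_N,u_{N-1},\dots,u_1$ in this order returns $\Gamma$. Hence $\tilde\Gamma$ is negative definite and $Y_{\tilde\Gamma}=Y_\Gamma$. Let $w$ be the Wu class of $\s$ in $\tilde\Gamma$. The Wu condition at $u_1$ says that $w_{u_2}=0$, and the condition at $u_i$ for $1<i<N$ says that $w_{u_{i+1}}=w_{u_{i-1}}$. As $N$ is even, we get $w_{u_N}=0$.

Write $P_{\tilde\Gamma}=P_{\Gamma'}\cup W$, where $W$ is the cobordism from $Y_{\Gamma'}$ to $Y_\Gamma$ given by the $2$-handle $u_N$. It is negative definite with $b_2(W)=1$. All spheres of $w$ lie in the interior of $P_{\Gamma'}$, so the spin structure on their complement restricts to $W$. It induces $\s$ on $Y_\Gamma$, and on $Y_{\Gamma'}$ it induces the spin structure $\s'$ with the same Wu class $w$. Since $\Gamma'$ has one vertex fewer than $\tilde\Gamma$, formula \eqref{eq:mubar} gives
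\[
\bar\mu(Y_{\Gamma'},\s')=\bar\mu(Y_\Gamma,\s)+\tfrac18.
\]
Now $X'=X\cup_{Y_\Gamma}(-W)$ is a spin filling of $(Y_{\Gamma'},\s')$. We have glued along a rational homology sphere, so $b^+(X')=b^+(X)+1$ and $\sigma(X')=\sigma(X)+1$. It follows that $t(X')=t(X)$.
\end{proof}

\section{The $\frac{10}{8}+4$-inequality for plumbed boundaries}

\subsection{The case of an AR homology sphere}

Following \cite{HLSX22}, a \emph{Furuta--Mahowald class of level-$(j,q)$} is a stable $G$-map $S^{j\HH}\to S^{q\tR}$ whose restriction to $S^0\subset S^{j\HH}$ is stably $G$-homotopic to the inclusion $S^0\subset S^{q\tR}$.

\begin{theorem}[{\cite[Theorem 1.21]{HLSX22}}]\label{thm:HLSX}
Let $t\ge4$ be even. A Furuta--Mahowald class of level-$(t/2,q)$ exists if and only if $q\ge t+c(t)$.
\end{theorem}

Together with Lemma~\ref{lem:cap}, this gives a bound for arbitrary rational homology spheres. The last paragraph of the proof is standard (cf.\ \cite{HLSX22, Lin15, Hak26}).

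\begin{proposition}\label{prop:bound}
Let $X$ be a spin filling of a spin rational homology sphere $(Y,\s)$ with $b^+(X)>0$, and let $t\ge4$ be an even integer. If $\tH^n(\SWF(Y,\s))=0$ for all $n>-\frac14\sigma(X)-2t$, then $b^+(X)\ge t+c(t)$.
\end{proposition}

\begin{proof}
Put $q=b^+(X)$. Spin surgery on loops that form a basis of $H_1(X;\Q)$ changes neither $q$ nor $\sigma(X)$, so we may assume that $b_1(X)=0$. Take $Z$, $l$ and $h$ as in Theorem~\ref{thm:BF}, with $h$ so large that the integer $k=h-\frac1{16}\sigma(X)-\frac t2$ is positive. Set
\[
U=(l-q)\tR\oplus k\HH\ \subset\ V=l\tR\oplus k\HH.
\]
The hypothesis says that $\tH^n(Z)=0$ for $n>l+4h-\frac14\sigma(X)-2t=\dim V$. Composing $\Phi_X$ with the cap from Lemma~\ref{lem:cap}, we obtain a $G$-map
\[
f\colon S^{U\oplus\frac t2\HH}\longrightarrow Z\longrightarrow S^V
\]
that is the identity on the $G$-fixed point set $\{0,\infty\}$.

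The sphere $S^U$ is built from $\{0,\infty\}$ by attaching cells $G/K\times D^n$, where $K$ is $S^1$ or the trivial group. As $q>0$, each of them satisfies $n\le\dim U^K<\dim V^K$, so that $\pi_n((S^V)^K)=0$. A $G$-homotopy from $f|_{S^U}$ to the inclusion $S^U\subset S^V$ can therefore be constructed cell by cell. Thus $f$ represents a Furuta--Mahowald class of level-$(t/2,q)$, and Theorem~\ref{thm:HLSX} applies.
\end{proof}

\begin{corollary}\label{cor:equal}
Let $(Y,\s)$ be a connected sum of spin AR homology spheres, each of which satisfies $-\bar\mu=\delta$. If $X$ is a spin filling of $(Y,\s)$ with $b^+(X)>0$ and $t=t(X)\ge4$, then $b^+(X)\ge t+c(t)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:vanishing}, the group $\tH^n(\SWF(Y,\s))$ vanishes for $n>-2\bar\mu(Y,\s)=-\frac14\sigma(X)-2t$. Apply Proposition~\ref{prop:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
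We have $b^+(X)=q$ and $t(X)=p+\bar\mu(Y)=t$, so part (i) is a case of Corollary~\ref{cor:equal}.

For (ii), write $Y=Y_\Gamma$ with $\Gamma$ an AR tree. Choose a vertex $v$ and an even $N\ge2$ such that lowering the weight of $v$ by $N$ makes $\Gamma$ rational, and let $\Gamma'$ and $X'$ be as in Lemma~\ref{lem:handle}. Both components of $\Gamma'$ are rational. By Lemma~\ref{lem:rational}, Corollary~\ref{cor:equal} applies to $X'$, and it gives $q+1\ge t+c(t)$.
\end{proof}

\subsection{Connected sums and general plumbing trees}

The other two theorems follow by attaching $m$ handles instead of one.

\begin{proof}[Proof of Theorems~\ref{thm:sum} and \ref{thm:general}]
For Theorem~\ref{thm:sum}, let $\Gamma$ be a disjoint union of AR trees for the $Y_i$. In each of the $m$ trees with $-\bar\mu<\delta$, mark a vertex at which lowering the weight makes that tree rational. For Theorem~\ref{thm:general}, let $\Gamma$ be the given tree and mark the given $m$ vertices.

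Apply Lemma~\ref{lem:handle}, with a large even $N$, at each marked vertex in turn. We obtain a spin filling $X'$ of the boundary of a new forest, with $b^+(X')=b^+(X)+m$ and $t(X')=t$. Each component of the new forest is either rational or an unmarked component of $\Gamma$ with its original Wu class. So each is AR and satisfies $-\bar\mu=\delta$, by Lemma~\ref{lem:rational} or by hypothesis. Corollary~\ref{cor:equal} now gives $b^+(X)+m\ge t+c(t)$.
\end{proof}

\end{document}
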